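\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Ho}{\mathcal{H}\omega}
\newcommand{\Bo}{\mathcal{B}\omega}
\newcommand{\lo}{\lambda\omega}
\newcommand{\Hp}{\mathcal{H}^{+}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\be}{=_{\beta\eta}}
\newcommand{\bb}{=_{\beta}}
\newcommand{\red}[1]{\longrightarrow^{*}_{#1}}
\newcommand{\es}{\langle\,\rangle}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
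\newcommand{\sY}{\mathsf{Y}}

\begin{document}

\title[The $\omega$-Rule and $\Pi^1_1$ Equivalence Relations]
{Completeness of the $\omega$-Rule for $\Pi^1_1$ Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$\lo$ is the $\lambda\beta$-calculus with the $\omega$-rule, and $\Ho$ has
in addition the axioms equating all closed unsolvables. Intrigila and Statman
showed that the theorems of each form a $\Pi^1_1$-complete set. We prove that
equality in each is complete among $\Pi^1_1$ \emph{equivalence relations}. The
same holds in every $\Pi^1_1$ extension that omits one fixed equation, and no
$\Sigma^1_1$ extension omits it. We also determine the kernels of the definable
maps of $\lo$, and deduce that the range property fails for $\lo$.
\end{abstract}

\maketitle

\section{Introduction}

The $\omega$-rule declares two programs equal when they agree on every closed
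input. It has infinitely many premises, so one wants to know how much logical
power it adds to an equational calculus. The usual measure is the complexity of
the set of provable equations. A finer one is the class of equivalence relations
that provable equality can represent.

Plotkin \cite{Pl74} showed that the rule is not derivable in the
$\lambda\beta\eta$-calculus. Barendregt, Bergstra, Klop and Volken \cite{BBKV78}
studied it over the theory $\mathcal H$, which equates the closed unsolvables,
and conjectured that the resulting theory $\Ho$ is a $\Pi^1_1$-complete set.
This conjecture is the main theorem of Intrigila and Statman \cite{IS06}. They
later obtained the same result for $\lo$, the pure calculus with the
$\omega$-rule \cite{IS09}. On the other hand, the closure $\Bo$ of B\"ohm tree
equality under the rule is only $\Pi^0_2$, since Intrigila, Manzonetto and
Polonsky \cite{IMP19} identified it with Morris's theory $\Hp$.

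Here we prove that both $\Ho$ and $\lo$ are \emph{complete $\Pi^1_1$ equivalence
relations}. That is, for either theory $\cT$ and every $\Pi^1_1$ equivalence
relation $\sE$ on $\mathbb N$, there is a closed term $F$ such that
\[
 i\mathrel{\sE}j\iff \cT\vdash F\num i=F\num j .
\]
This property is strictly stronger than completeness as a set. For instance, a
relation with one $\Pi^1_1$-complete class, all other classes being singletons,
is complete as a set, but no relation with two nonrecursive classes reduces to
it. Our result is the $\Pi^1_1$ counterpart of the completeness of
$\beta$-conversion among recursively enumerable (r.e.) equivalence relations,
which follows from \cite{Vi80,BS83}.

In fact we find a single equation $A=B$, unprovable in $\cT$, such that
\emph{every} $\Pi^1_1$ extension of $\cT$ not proving $A=B$ is a complete
$\Pi^1_1$ equivalence relation. In such an extension the class of $A$ alone is
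$\Pi^1_1$-complete. Moreover, every $\Sigma^1_1$ extension of $\cT$ proves $A=B$
(Corollary~\ref{main}). For $\Ho$ the terms $A$ and $B$ have the same B\"ohm tree.

For $\lo$ we go further. Statman proved that every r.e.\ equivalence relation
on closed terms containing $\beta$-conversion is the kernel of a combinator (see
\cite{SB99}). We show that the kernels of combinators in $\lo$ are exactly the
$\Pi^1_1$ equivalence relations containing $\lo$ (Theorem~\ref{kernels}). So in
$\lo$ the range of a combinator can have any finite nonzero size. In an r.e.\
theory a range is a singleton or infinite \cite{Ba93}, and Polonsky \cite{Po12}
refuted this \emph{range property} for $\mathcal H$.

The proof constructs in each theory a term that compares two sequences up to
finitely many exceptions. The rest is recursion theory. The completeness
theorems of \cite{IS06,IS09} are not used, and both follow.

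\section{The Systems $\Ho$ and $\lo$}

Unexplained terminology is that of \cite{Ba84}. We use the following notation:
\begin{itemize}
\item $\equiv$ is syntactic identity, and $[X/x]Y$ is substitution;
\item $U,V,X,Y,Z$ and $\Gamma$ may be open terms, and all other capital letters
used for terms denote \emph{closed} terms;
\item $\num n$ is the $n$-th Church numeral, and $[X,Y]\equiv\lambda z.zXY$;
\item $XY^{\sim n}$ is $XY\cdots Y$ and $X^nY$ is $X(\cdots(XY)\cdots)$, with $n$
repetitions;
\item $M=_{\cT}N$ means that the $\lambda$-theory $\cT$ proves $M=N$.
\end{itemize}
All $\lambda$-theories are consistent, so they separate distinct numerals. We
freely use the fixed point theorem and the $\lambda$-definability of recursive
functions. We also use the fact that, for every recursive sequence $(M_n)$ of
closed terms, there is an $F$ with $F\num n\bb M_n$ \cite[8.1--8.2]{Ba84}.

\begin{defi}
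A \emph{congruence} is an equivalence relation $\approx$ on closed terms that
contains $\be$ and is compatible with application. It is \emph{$\omega$-closed}
if $P\approx Q$ whenever $PN\approx QN$ for all closed $N$.
\end{defi}

\begin{prop}\label{least}
An $\omega$-closed congruence with more than one class is a $\lambda$-theory.
The least one is $\lo$, and the least one equating all closed unsolvables is
$\Ho$. Both theories are $\Pi^1_1$.
\end{prop}

\begin{proof}
Extend an $\omega$-closed congruence to open terms, by relating two terms when
all their corresponding closed instances are related. The extension contains
$\be$, is compatible with application and satisfies the $\omega$-rule. By
$\omega$-closure it is compatible with abstraction. Since the $\omega$-rule
implies $\eta$, the first two assertions follow. Finally, the least fixed point
of a monotone arithmetical operator is $\Pi^1_1$.
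\end{proof}

The theory $\Hp$ equates $M$ and $N$ when, for every context $C[\ ]$, the term
$C[M]$ has a normal form iff $C[N]$ has one. It is $\Pi^0_2$ by definition. It
equates the unsolvables, is $\omega$-closed, and coincides with $\Bo$
\cite{BMPR16,IMP19}. Thus $\lo\subseteq\Ho\subseteq\Hp$. Recall also that a term
has a $\beta$-normal form iff it has a $\beta\eta$-normal form.

\begin{prop}\label{rigid}
If $M=_{\Hp}N$ and $M$ has a normal form, then $M\be N$.
\end{prop}

\begin{proof}
$N$ has a normal form too. By B\"ohm's theorem, no $\lambda$-theory equates two
distinct $\beta\eta$-normal forms.
\end{proof}

\section{Weak Head Reduction}

A \emph{weak head step} is a reduction of the form
\[
 (\lambda x.U)VX_1\cdots X_n\longrightarrow_{wh}([V/x]U)X_1\cdots X_n .
\]
Such steps are deterministic, and are preserved by substitution and by adding
arguments. The standardization theorem \cite[11.4]{Ba84} gives:
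\begin{itemize}
\item if $X\red{\beta}Z_1Z_2$, then $X\red{wh}X_1X_2$ with $X_i\red{\beta}Z_i$;
\item if $X\red{\beta}\lambda y.Z'$, then $X\red{wh}\lambda y.X'$ with
$X'\red{\beta}Z'$.
\end{itemize}
We need a version that allows $\eta$-steps, at the price of extra arguments.

\begin{lem}\label{standard}
If $M\red{\beta\eta}A_0A_1\cdots A_p$, then for some $q$ we have
\[
 M\I^{\sim q}\red{wh}B_0B_1\cdots B_{p+q},
\]
where $B_j\be A_j$ for $j\le p$ and $B_j\be\I$ for $j>p$.
\end{lem}

\begin{proof}
Since $\eta$-steps can be postponed \cite[15.1]{Ba84}, it suffices to prove the
following by induction on the size of $Z$. Suppose that
$X\red{\beta}Z\red{\eta}U_0\cdots U_p$, that $\theta$ is a substitution, and that
$q$ is at least the size of $Z$. Then for all $V_1,\dots,V_q$,
\[
 (X\theta)V_1\cdots V_q\red{wh}Y_0\cdots Y_{p+q},
\]
where the $Y_j$ are $\beta\eta$-convertible, in order, with
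$U_0\theta,\dots,U_p\theta,V_1,\dots,V_q$.

For $p=0$ no reduction is needed. For $p>0$ there are two cases.

\emph{Case 1.} $Z\equiv Z_1Z_2$. Then $Z_1\red{\eta}U_0\cdots U_{p-1}$ and
$Z_2\red{\eta}U_p$. Take $X_1,X_2$ as above, and apply the induction hypothesis
to $X_1$ and $Z_1$, with arguments $X_2\theta,V_1,\dots,V_q$.

\emph{Case 2.} $Z\equiv\lambda y.Z'$, with $y$ fresh. The outer abstraction is
eventually contracted, so $Z'\red{\eta}U_0\cdots U_p\,y$. Take $X'$ as above and
let $\theta'$ extend $\theta$ by $y\mapsto V_1$. Then
$(X\theta)V_1\cdots V_q\red{wh}(X'\theta')V_2\cdots V_q$, and the induction
hypothesis applies to $X'$ and $Z'$.
\end{proof}

\section{Iterators}

We introduce two terms which apply a function to a datum over and over. For
$\varepsilon\in\{0,1\}$ put
\[
\begin{aligned}
 \Gamma_0&\equiv\lambda sd.\,vs(sd), &\qquad
 W_\varepsilon&\equiv\lambda w.[ww/v]\Gamma_\varepsilon,\\
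 \Gamma_1&\equiv\lambda sdz.\,z(vs(sd)), &
 G_\varepsilon&\equiv W_\varepsilon W_\varepsilon .
\end{aligned}
\]
Each $W_\varepsilon$ is a $\beta\eta$-normal form, and
\begin{equation}\label{iterate}
 G_0SD\red{\beta}G_0S(SD),\qquad G_1SD\red{\beta}\lambda z.z(G_1S(SD)).
\end{equation}
The term $G_0$ is unsolvable. The term $G_1SD$ has the infinite B\"ohm tree
$\lambda z.z(\lambda z.z(\cdots))$, whatever $S$ and $D$ are.

In this section and the next we fix $\varepsilon$ and drop it as a subscript. Put
$\Gamma^0\equiv v$ and $\Gamma^{n+1}\equiv[\Gamma^n/v]\Gamma$. By induction on $n$,
\begin{equation}\label{unfold}
 G\red{\beta}[G/v]\Gamma^n,\qquad
 (\Gamma^n)SD\I^{\sim\varepsilon n}\bb vS(S^nD).
\end{equation}

\begin{lem}\label{return}
If $M\be GSD\I^{\sim r}$, then for some $n$, some $S'\be S$ and some
$D'\be S^nD$,
\[
 M\I^{\sim\varepsilon n}\red{\beta\eta}WWS'D'\I^{\sim r}.
\]
\end{lem}

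\begin{proof}
Let $X$ have its free variables among $v_0,v_1,\dots$. Write $\overline X$ for
the result of substituting $G$ for every $v_j$. For large $n$, write $X^{(n)}$
for the result of substituting $\Gamma^{n-j}$ for every $v_j$. Call $X$
\emph{good} if $X^{(n)}\be(\Gamma^n)SD\I^{\sim r}$ for all large $n$.

We claim that every reduct of $GSD\I^{\sim r}$ is $\overline X$ for a good $X$.
To begin with, $v_0SD\I^{\sim r}$ is good. Let $X$ be good. The closed term $G$ is
not an abstraction, and its only redex is $G$ itself. So a redex of $\overline X$
is either an instance of a redex of $X$, or the copy of $G$ substituted at an
occurrence of some $v_j$. In the first case we contract the redex in $X$. In the
second we replace that occurrence by $[v_{j+1}/v]\Gamma$, which leaves $X^{(n)}$
unchanged for large $n$. Both operations preserve goodness, and the claim follows.

By the Church--Rosser theorem and \eqref{unfold}, there are a good $X$ and a
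large $n$ with $M\red{\beta\eta}\overline X\red{\beta}[G/v]X^{(n)}$. Moreover
$X^{(n)}\I^{\sim\varepsilon n}\be vS(S^nD)\I^{\sim r}$. By Church--Rosser again,
$X^{(n)}\I^{\sim\varepsilon n}$ reduces to $vS'D'\I^{\sim r}$, for reducts $S'$
of $S$ and $D'$ of $S^nD$. Now substitute $G$ for $v$.
\end{proof}

\begin{lem}\label{convert}
If $GSD\I^{\sim r}\be GS'D'\I^{\sim r'}$, then $S\be S'$, and $S^mD\be S^nD'$
for some $m,n$ with $r-\varepsilon m=r'-\varepsilon n$.
\end{lem}

\begin{proof}
By Lemmas \ref{return} and \ref{standard}, there are $n,q$ such that
\[
 GSD\I^{\sim(r+\varepsilon n+q)}\red{wh}B_0B_1\cdots B_{3+r'+q},
\]
with $B_0\be W$, $B_2\be S'$ and $B_3\be (S')^nD'$.

We can list the terms of this reduction. Put $D_m\equiv S^mD$. Apart from
trailing arguments $\I$, they have the forms
\[
 WWSD_m,\qquad ([G/v]\Gamma)SD_m,\qquad (\lambda d.U)D_m,
\]
where $\lambda d.U\bb GS$. When $\varepsilon=1$ there are also the forms
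$\lambda z.z(GSD_{m+1})$ and $\I(GSD_{m+1})$.

The term $B_0$ is obtained from one of these terms by deleting final arguments.
Every term so obtained, except the head $W$ in the first form and the head $\I$
in the last, is convertible with $G$, with $GS$, or with some
$GSD_j\I^{\sim l}$. None of these three has a normal form, and $\I$ is not
convertible with $W$. So $B_0$ is the head of the term
$WWSD_m\I^{\sim(r+\varepsilon n+q-\varepsilon m)}$, for some $m$. Comparing the
arguments and their number gives the result.
\end{proof}

\section{Iterators under the $\omega$-Rule}

We now show that the $\omega$-rule produces no unexpected equations between
iterators. As in \cite[Section~7]{IS06}, we follow the copies of a term $P$ along
a reduction, and use a premise $PN=QN$ whenever one of them is applied. The
additional observation is that the remaining copies cannot disturb the code $W$
of the iterator, because $W$ is normal.

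\begin{lem}\label{transfer}
Let $\approx$ be a congruence and let $P=_{\Hp}Q$. Assume that either
\begin{enumerate}
\item[(a)] $PN\approx QN$ for all closed $N$, or
\item[(b)] $\varepsilon=1$ and $P$ is unsolvable.
\end{enumerate}
If $FP\I^{\sim j}\be GSD\I^{\sim r}$, then there are $k,l,n$ and $F_1,F_2$ such
that $F_1P\be S$, $F_2P\be S^nD$, and
\[
 FP\I^{\sim k}\be G(F_1P)(F_2P)\I^{\sim l},\qquad
 FQ\I^{\sim k}\approx G(F_1Q)(F_2Q)\I^{\sim l}.
\]
\end{lem}

\begin{proof}
By Lemmas \ref{return} and \ref{standard}, there are $k\ge1$, $p\ge3$ and $n$ with
\begin{equation}\label{run}
 FP\I^{\sim(k-1)}\red{wh}B_0B_1\cdots B_p,
\end{equation}
where the $B_i$ are convertible, in order, with $W,W,S,S^nD,\I,\dots,\I$.

Write $X[P]$ for $[P/x]X$. We follow \eqref{run}, maintaining a term $X$, with at
most $x$ free, such that $X[P]$ is the current term and
\begin{equation}\label{invariant}
 FQ\I^{\sim k}\approx X[Q]\,\I .
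\end{equation}
Initially $X\equiv Fx\I^{\sim(k-1)}$.

Whenever $X$ has the form $xX_1\cdots X_t$, with $t\ge0$, we replace this one
head occurrence of $x$ by $P$. This leaves $X[P]$ unchanged. Under (a) it
preserves \eqref{invariant}, since the head $Q$ of $X[Q]\,\I$ has at least one
argument, and its arguments are closed. Under (b) the situation never arises,
since $X[P]$ is solvable.

After this replacement, if it was needed, $X$ is an abstraction applied to zero
or more arguments. So the next step of \eqref{run}, if there is one, is an
instance of a weak head step of $X$. We perform that step, which also preserves
\eqref{invariant}.

At the end of \eqref{run} we may again assume that the head of $X$ is an
abstraction. Hence $X\equiv X_0X_1\cdots X_p$ with $X_i[P]\equiv B_i$. For
$i\ne2,3$ the term $B_i$ has a normal form, and $X_i[Q]=_{\Hp}B_i$. So
$X_i[Q]\be B_i$ by Proposition~\ref{rigid}. Take $F_1\equiv\lambda x.X_2$,
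$F_2\equiv\lambda x.X_3$ and $l=p-2$.
\end{proof}

\begin{thm}\label{iterators}
For all closed $S,D,D'$:
\begin{enumerate}
\item $G_0SD=_{\lo}G_0SD'$ iff $S^mD=_{\lo}S^nD'$ for some $m,n$;
\item $G_1SD=_{\Ho}G_1SD'$ iff $S^nD=_{\Ho}S^nD'$ for some $n$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications from right to left follow from \eqref{iterate}. For the
converse, let $\cT$ be $\lo$ if $\varepsilon=0$, and $\Ho$ if $\varepsilon=1$.

Write $M\bowtie N$ if there are $k,r$, terms $S_1=_{\cT}S_2$ and terms
$D_1=_{\cT}D_2$ with
\[
 M\I^{\sim k}\be GS_1D_1\I^{\sim r},\qquad N\I^{\sim k}\be GS_2D_2\I^{\sim r}.
\]
This relation is symmetric and invariant under conversion. We can increase $k$
and $r$ together, so $M\bowtie N$ iff $M\I\bowtie N\I$.

Write $M\sim N$ if $M$ and $N$ are joined by a finite $\bowtie$-chain, or if
neither belongs to the field of $\bowtie$. This is an equivalence relation
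containing $\be$. Every intermediate term $C$ of a chain is convertible with
$(\mathbf KC)\I$, and therefore
\begin{equation}\label{cancel}
 M\I\sim N\I\quad\text{implies}\quad M\sim N .
\end{equation}
Finally, write $P\approx Q$ if $P=_{\cT}Q$ and $FP\sim FQ$ for every closed $F$.
This is a congruence, and it is contained in $\sim$.

\emph{Step 1: $\approx$ contains $\cT$.} Suppose that $PN\approx QN$ for all $N$,
or that $\varepsilon=1$ and $P,Q$ are both unsolvable. By
Proposition~\ref{least} it suffices to show that $P\approx Q$. Certainly
$P=_{\cT}Q$. Let $F$ be given. If neither $FP$ nor $FQ$ is in the field of
$\bowtie$, then $FP\sim FQ$. Otherwise we may assume by symmetry that $FP$ is,
and Lemma~\ref{transfer} gives
\[
 FP\I^{\sim k}\be G(F_1P)(F_2P)\I^{\sim l}\bowtie
 G(F_1Q)(F_2Q)\I^{\sim l}\approx FQ\I^{\sim k}.
\]
So $FP\sim FQ$ by \eqref{cancel}.

\emph{Step 2: analysis of a chain.} Suppose $GSD=_{\cT}GSD'$. By Step 1 there is
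a chain
\[
 GSD\equiv M_0\bowtie M_1\bowtie\cdots\bowtie M_p\equiv GSD',
\]
and we can use the same $k$ for all its links. Write
$(S_1,D_1,r_1)\simeq(S_2,D_2,r_2)$ if $S_1=_{\cT}S_2$, and
$S_1^mD_1=_{\cT}S_1^nD_2$ for some $m,n$ with
$r_1-\varepsilon m=r_2-\varepsilon n$. This relation is transitive: witnesses
$(m,n)$ and $(m',n')$ compose to $(m+m',n+n')$.

The two triples occurring in a link are related, with $m=n=0$. Two triples that
describe the same term $M_i\I^{\sim k}$ are related by Lemma~\ref{convert}. Hence
$(S,D,k)\simeq(S,D',k)$. So $S^mD=_{\cT}S^nD'$ with
$\varepsilon m=\varepsilon n$, as required.
\end{proof}

\begin{rem}
In \cite[Section~7]{IS06} the $\omega$-rule is controlled by the statement that
every provable equation has a \emph{cascaded} proof. We have avoided that
statement, since it appears to fail as formulated. The terms
$M_i\equiv\mathbf\Theta(\lambda ay.\mathbf K(ya)\num i)$, for $i=0,1$, are
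$\beta$-convertible. In the sense of that paper, $M_i$ is weakly convertible
with $\lambda y.\mathbf K(yM_i)\num i$ and with $M_i\I$. Consider a cascaded
proof of an equation whose sides are weakly convertible with $M_0$ and $M_1$. It
must end with the $\omega$-rule, or the argument for the last lemma of that
section would give $\num0=\num1$. But then its premise for $\I$ is again such an
equation, and we get an infinite descent. Nothing below depends on this remark.
\end{rem}

\section{Limit Operators}

\begin{defi}
A \emph{limit operator} for a $\lambda$-theory $\cT$ is a closed term $L$ such
that, for all closed $F$ and $F'$,
\[
 LF=_{\cT}LF'\iff F\num n=_{\cT}F'\num n\ \text{ for all but finitely many }n.
\]
\end{defi}

We begin with $\Ho$. The term $\Pi$ below is a variant of the one used for
quantification over numerals in \cite{BBKV78} and \cite[17.4]{Ba84}.

\begin{prop}\label{limitH}
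$\Ho$ has a limit operator of the form $G_1S$.
\end{prop}

\begin{proof}
Write $f^+$ for $\lambda x.f(\mathbf{succ}\,x)$, and choose $\Pi$ with
\[
 \Pi fy\bb[\,f\num0,\ y(\Pi f^+(y\Om))\,].
\]
For every closed $N$, some $N\Om^{\sim k}$ is unsolvable. (If $N$ is solvable,
let $k$ be the number of initial abstractions of a head normal form.) Unfolding
$\Pi$ $k+1$ times, we see that in $\mathcal H$ the term $\Pi FN$ depends on $F$
only through $F\num0,\dots,F\num k$. So, by the $\omega$-rule,
$\Pi F=_{\Ho}\Pi F'$ whenever $F\num n=_{\Ho}F'\num n$ for all $n$.

Next we recover $F\num n$ from $\Pi F$. Let
$T_n\equiv\lambda x_0\dots x_nz.zx_0\cdots x_n$. For $j<n$,
\[
 T_n\Om^{\sim j}X\Om^{\sim(n-j)}(\lambda x_0\dots x_n.x_j)\bb X .
\]
Let $F_0\equiv F$, $F_{j+1}\equiv F_j^+$ and $M_j\equiv\Pi F_j(T_n\Om^{\sim j})$.
Then $M_0\equiv\Pi FT_n$ and
\[
 M_j\bb[\,F\num j,\ T_n\Om^{\sim j}M_{j+1}\,].
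\]
So a list of arguments computable from $n$ takes $\Pi F$ successively to
$M_0,\dots,M_n$, and then to $F\num n$. Hence there is a $C$ with
$C\num n(\Pi F)\bb F\num n$ for all $F$ and $n$.

Put $S\equiv\lambda fx.Cx(\Pi f^+)$. Then $SF\num n\bb F\num{n+1}$. Moreover
$SF=_{\Ho}SF'$ whenever $F\num n=_{\Ho}F'\num n$ for all $n\ge1$. It follows that
$S^{m+1}F=_{\Ho}S^{m+1}F'$ iff $F\num n=_{\Ho}F'\num n$ for all $n>m$. Now apply
Theorem~\ref{iterators}(2).
\end{proof}

In $\lo$ unsolvables do not erase their arguments, and we use terms that make
prescribed identifications instead. For $\beta$-conversion such terms are given
in \cite{SB99}, following Plotkin. We need to know their kernels in $\lo$. In the
rest of this section, $=$ between terms denotes equality in $\lo$.

\begin{lem}\label{glue}
From $P$ and $Q$ one can compute a closed $\Phi_{P,Q}$ such that
$\Phi_{P,Q}M=\Phi_{P,Q}N$ iff either $M=N$, or each of $M,N$ equals one of $P,Q$.
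\end{lem}

\begin{proof}
Choose $P^\infty\bb[P,P^\infty]$ and $Q^\infty\bb[Q,Q^\infty]$. Choose $S$ with
$S[u,[x,y]]\bb[[x,u],y]$. Put
\[
 \Phi_{P,Q}\equiv\lambda x.G_0S[P^\infty,[x,Q^\infty]],\qquad
 D_M\equiv[P^\infty,[M,Q^\infty]].
\]
Since $SD_P\bb D_Q$, the term $\Phi_{P,Q}$ identifies $P$ and $Q$.

For the converse, let $w_M(j)$ be $P$, $M$ or $Q$, according as the integer $j$
is negative, zero or positive. Then $S^mD_M$ is a pair of streams, with entries
$w_M(m-1),w_M(m-2),\dots$ and $w_M(m),w_M(m+1),\dots$. Suppose
$\Phi_{P,Q}M=\Phi_{P,Q}N$. By Theorem~\ref{iterators}(1), $S^mD_M=S^nD_N$ for some
$m,n$. Taking projections, $w_M(j+m)=w_N(j+n)$ for all integers $j$. If $m=n$,
this gives $M=N$. Otherwise $M=w_N(n-m)$ and $N=w_M(m-n)$, and each of the
right-hand sides is $P$ or $Q$.
\end{proof}

\begin{lem}\label{quotient}
For every r.e.\ set $\rho$ of pairs of closed terms there is an $R$ such that
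$RM=RN$ iff $(M,N)$ belongs to the equivalence relation generated by $\rho$ and
$\lo$.
\end{lem}

\begin{proof}
We may assume $\rho$ nonempty, and enumerate it as $(P_n,Q_n)$. Put
\[
 R_0\equiv\I,\qquad \Phi_n\equiv\Phi_{R_nP_n,\,R_nQ_n},\qquad
 R_{n+1}\equiv\lambda x.\Phi_n(R_nx).
\]
By Lemma~\ref{glue} and induction, the relation $R_nM=R_nN$ is the equivalence
relation generated by $\lo$ and the first $n$ pairs. The sequence $(\Phi_n)$ is
recursive, so there is an $S$ with $S[\num n,x]\bb[\num{n+1},\Phi_nx]$. Then
$S^n[\num0,M]\bb[\num n,R_nM]$. Let $R\equiv\lambda x.G_0S[\num0,x]$. By
Theorem~\ref{iterators}(1), $RM=RN$ iff $[\num m,R_mM]=[\num n,R_nN]$ for some
$m,n$. This holds iff $R_nM=R_nN$ for some $n$.
\end{proof}

\begin{prop}\label{limitL}
$\lo$ has a limit operator.
\end{prop}

\begin{proof}
We first construct a $J$ such that
\begin{equation}\label{product}
 JF=JF'\iff F\num n=F'\num n\ \text{ for all }n .
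\end{equation}
Let $N_0,N_1,\dots$ be a recursive enumeration of the closed terms. Choose
effectively terms $C_n$ with $C_nx_0\cdots x_{n-1}\num i\bb x_i$ for $i<n$, and put
$F_{<n}\equiv C_n(F\num0)\cdots(F\num{n-1})$. Let $R$ be given by
Lemma~\ref{quotient} for the pairs
\[
 \bigl([F,N_n],\ [F_{<n},N_n]\bigr)\qquad(F\text{ closed},\ n\in\mathbb N),
\]
and put $J\equiv\lambda fx.R[f,x]$.

If $F$ and $F'$ agree on all numerals, then $F_{<n}=F'_{<n}$, and so
$JFN_n=JF'N_n$, for every $n$. The $\omega$-rule gives $JF=JF'$.

Conversely, let $JF=JF'$ and fix $i$. Choose an $N$ equal to none of
$N_0,\dots,N_i$. Consider the set of closed terms that equal $[F'',N]$ for some
$F''$ with $F''\num i=F\num i$. Since $N_n=N$ implies $n>i$, this set contains
both members of a listed pair or neither. It contains $[F,N]$, and
$R[F,N]=R[F',N]$. So it contains $[F',N]$, and $F'\num i=F\num i$. This proves
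\eqref{product}.

Now choose effectively terms $F_{\ge m}$ such that $F_{\ge m}\num i$ converts to
$\I$ for $i<m$, and to $F\num i$ for $i\ge m$. Let $R'$ be given by
Lemma~\ref{quotient} for all the pairs $(JF,JF_{\ge m})$, and put
$L\equiv\lambda f.R'(Jf)$. If $F$ and $F'$ agree from $\num m$ on, then
$JF_{\ge m}=JF'_{\ge m}$, and so $LF=LF'$.

Conversely, consider the set of closed terms that equal $JF''$ for some $F''$
agreeing with $F$ on all but finitely many numerals. By \eqref{product}, it
contains both members of a listed pair or neither. If $LF=LF'$, it therefore
contains $JF'$. By \eqref{product} again, $F'$ agrees with $F$ on all but
finitely many numerals.
\end{proof}

\section{$\Pi^1_1$ Sets}

We recall three standard properties of $\Pi^1_1$ sets of numbers; see
\cite[3H, 4B]{Mo80}. Tuples are coded by numbers, and for
$\sY\subseteq\mathbb N^2$ we write $\sY_e=\{n:(e,n)\in\sY\}$.

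\medskip\noindent{\bf (a) Recursion Theorem.}
There is a $\Pi^1_1$ set $\sP\subseteq\mathbb N^2$ such that, for every $\Pi^1_1$
set $\sY\subseteq\mathbb N^2$, some $e$ satisfies $\sP_e=\sY_e$. We fix such a $\sP$.

\medskip\noindent{\bf (b) Reduction.}
Any two $\Pi^1_1$ sets $\sX,\sY$ have disjoint $\Pi^1_1$ subsets
$\sX'\subseteq\sX$ and $\sY'\subseteq\sY$ with $\sX'\cup\sY'=\sX\cup\sY$.

\medskip\noindent{\bf (c) Uniformization.}
Every $\Pi^1_1$ set $\sY\subseteq\mathbb N^2$ has a $\Pi^1_1$ subset $\sY'$ such
that $\sY'_e$ is a singleton whenever $\sY_e\ne\emptyset$.

\medskip
From now on $s$ ranges over finite sequences of numbers, and $s*i$ is $s$
extended by $i$. The symbol $*$ also denotes a term defining this operation on
codes. For $f:\mathbb N\to\mathbb N$ put
$\bar f(k)=\langle f(0),\dots,f(k-1)\rangle$. We write $f\ge g$ if $f(k)\ge g(k)$
for all $k$.

The next lemma says that every sufficiently large function enumerates $\sP$. Both
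the lemma and its proof are found in Greenberg, Harrison-Trainor, Patey and
Turetsky \cite[Section~2]{GHPT}, as a version of a result of Solovay.

\begin{lem}\label{modulus}
There are a function $g$ and finite sets $\sP_{e,s}$, computable from $e$ and
$s$, such that $\sP_{e,\es}=\emptyset$, $\sP_{e,s}\subseteq\sP_{e,s*i}$, and
\[
 \sP_e=\bigcup_k\sP_{e,\bar f(k)}\qquad\text{for all $e$ and all $f\ge g$.}
\]
\end{lem}

\begin{proof}
Regard $\sP$ as a set of numbers. Take uniformly recursive trees $\tau_n$ such
that $n\in\sP$ iff $\tau_n$ has no infinite path. Say that $s$ \emph{enumerates}
$n$ if, for some $l$ with $n+l<|s|$, no $t\in\tau_n$ of length $l$ satisfies
$t(i)\le s(n+i)$ for all $i<l$. By K\"onig's lemma, some $\bar f(k)$ enumerates
$n$ iff $\tau_n$ has no infinite path $h$ with $h(i)\le f(n+i)$ for all $i$.

For each $n\notin\sP$ choose an infinite path $h_n$ of $\tau_n$. Let $g(k)$ be
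the sum of the $h_n(k-n)$ over all $n\le k$ with $n\notin\sP$. Then the initial
segments of any $f\ge g$ enumerate exactly $\sP$. Let $\sP_{e,s}$ be the $e$-th
section of the finite set enumerated by $s$.
\end{proof}

\section{The Main Construction}

Let $\cT$ be any $\Pi^1_1$ $\lambda$-theory with a limit operator $L$, and fix
$g$ and $\sP_{e,s}$ as in Lemma~\ref{modulus}. Our terms will explore all finite
sequences, branching by means of $L$. They cannot compute $g$. But $L$ ignores
finitely many successors of each node, so only the sequences above $g$ matter.

\begin{defi}
A family $(M_s)$ of closed terms \emph{unfolds at $s$} if $M_s\bb LF$ for some
$F$ such that $F\num i\bb M_{s*i}$ for all $i$.
\end{defi}

\begin{lem}\label{bar}
Suppose that for every $f\ge g$ there is a $k$ such that $(M_s)$ and $(N_s)$ both
unfold at $\bar f(j)$ for all $j<k$, and $M_{\bar f(k)}=_{\cT}N_{\bar f(k)}$. Then
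$M_{\es}=_{\cT}N_{\es}$. The same holds with $\ne_{\cT}$ in both places.
\end{lem}

\begin{proof}
Suppose both families unfold at $s$ and $M_s\ne_{\cT}N_s$. Then
$M_{s*i}\ne_{\cT}N_{s*i}$ for infinitely many $i$, and so for some
$i\ge g(|s|)$. If $M_{\es}\ne_{\cT}N_{\es}$, choose successive values of $f$ in
this way for as long as both families unfold, and put $f(k)=g(k)$ afterwards.
This $f$ contradicts the hypothesis. The second assertion is proved in the same
way, since equality at $s$ also passes to infinitely many $s*i$.
\end{proof}

We first construct the equation $A=B$. Choose $H$ such that
\[
 H\,\num e\,\num c\,\num s\bb
 \begin{cases}
  L(\lambda x.H\,\num e\,\num c\,(\num s*x))&\text{if }\sP_{e,s}=\emptyset,\\
  \num c&\text{otherwise.}
 \end{cases}
\]
Since $\cT$ is $\Pi^1_1$, the Recursion Theorem gives a number $d$ with
\[
 \sP_d\ne\emptyset\iff H\,\num d\,\num0\,\num{\es}=_{\cT}H\,\num d\,\num1\,\num{\es}.
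\]
Put $A_s\equiv H\,\num d\,\num0\,\num s$ and $B_s\equiv H\,\num d\,\num1\,\num s$,
and let $A\equiv A_{\es}$ and $B\equiv B_{\es}$.

\begin{lem}\label{AB}
$A\ne_{\cT}B$. Moreover $(A_s)$ and $(B_s)$ unfold at $\bar f(k)$, for all
$f\ge g$ and all $k$.
\end{lem}

\begin{proof}
Suppose $\sP_d\ne\emptyset$. Along any $f\ge g$, both families unfold until the
first $s$ with $\sP_{d,s}\ne\emptyset$. There $A_s\bb\num0$ and $B_s\bb\num1$. So
$A\ne_{\cT}B$ by Lemma~\ref{bar}, contrary to the choice of $d$. Hence
$\sP_d=\emptyset$, which gives both assertions.
\end{proof}

The next two proofs use self-reference in the manner of Shepherdson's
representation theorem \cite{Sh61}. We arrange that any unwanted equation
between the terms we construct would yield $A=B$. The theory $\cU$ is not
required to be $\omega$-closed.

\begin{thm}\label{universal}
Let $\cU\supseteq\cT$ be a $\Pi^1_1$ $\lambda$-theory with $A\ne_{\cU}B$. For
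every $\Pi^1_1$ equivalence relation $\sE$ on $\mathbb N$ there is an $F$ such that
\[
 i\mathrel{\sE}j\iff F\num i=_{\cT}F\num j\iff F\num i=_{\cU}F\num j .
\]
\end{thm}

\begin{proof}
We read $\sP_e$ as a list of requests to connect two numbers or to distinguish
them. Put
\[
 \sC_{e,s}=\{(i,j):(0,i,j)\in\sP_{e,s}\},\qquad
 \sD_{e,s}=\{(i,j):(1,i,j)\in\sP_{e,s}\}.
\]
Let $u$ be the longest initial segment of $s$ such that the equivalence relation
generated by $\sC_{e,u}$ has all its non-diagonal pairs in $\sC_{e,s}$. The empty
segment always qualifies. Call this equivalence relation $\sim_{e,s}$, and let
$r(e,s,i)$ be the least element of the class of $i$. The function $r$ is
recursive. A segment that qualifies for $s$ also qualifies for $s*k$. So the
relations increase with $s$, and
\begin{equation}\label{rep}
 r(e,s*k,r(e,s,i))=r(e,s*k,i).
\end{equation}

When $\sD_{e,s}\ne\emptyset$, let $m(e,s)$ be the first component of its least
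pair. Let the term $\mathbf r$ define $r$, and choose $H'$ such that
\[
 H'\num e\,\num s\,\num i\bb
 \begin{cases}
  L\bigl(\lambda x.H'\num e\,(\num s*x)(\mathbf r\,\num e\,(\num s*x)\,\num i)\bigr)
     &\text{if }\sD_{e,s}=\emptyset,\\
  A_s&\text{if }\sD_{e,s}\ne\emptyset\text{ and }i\sim_{e,s}m(e,s),\\
  B_s&\text{otherwise.}
 \end{cases}
\]
Put $F_e\equiv H'\num e\,\num{\es}$ and
$M^{e,i}_s\equiv H'\num e\,\num s\,\num{r(e,s,i)}$. Then
$M^{e,i}_{\es}\equiv F_e\num i$. By \eqref{rep}, the family $(M^{e,i}_s)$ unfolds
at every $s$ with $\sD_{e,s}=\emptyset$.

Now we choose $e$. The relation
\[
 \sR_e=\{(i,j):i\ne j\text{ and }F_e\num i=_{\cU}F_e\num j\}
\]
is $\Pi^1_1$ in $(e,i,j)$. Apply Reduction to $\sE$ and $\sR_e$, as relations in
$(e,i,j)$. This gives disjoint sets $\sC_e\subseteq\sE$ and
$\sR'_e\subseteq\sR_e$ with $\sC_e\cup\sR'_e=\sE\cup\sR_e$. Uniformization gives
$\sD_e\subseteq\sR'_e$, a singleton unless $\sR'_e$ is empty. By the Recursion
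Theorem, fix $e$ with
\[
 \sP_e=(\{0\}\times\sC_e)\cup(\{1\}\times\sD_e).
\]
Along every $f\ge g$, the sets $\sC_{e,s}$ and $\sD_{e,s}$ then increase to
$\sC_e$ and $\sD_e$.

We claim that $\sD_e=\emptyset$. Suppose instead that $\sD_e=\{(m,n)\}$. Then
$m\ne n$ and $(m,n)\notin\sC_e$. So $m\sim_{e,s}n$ never holds along an $f\ge g$.
At the first $s$ along $f$ with $\sD_{e,s}\ne\emptyset$, we therefore have
$M^{e,m}_s\bb A_s$ and $M^{e,n}_s\bb B_s$. Lemmas \ref{AB} and \ref{bar} give
$F_e\num m=_{\cT}A$ and $F_e\num n=_{\cT}B$. But $(m,n)\in\sR_e$, so
$A=_{\cU}B$. This contradiction proves the claim.

It follows that $\sR'_e=\emptyset$, and so $\sR_e\subseteq\sC_e=\sE$. Thus
$F_e\num i=_{\cU}F_e\num j$ implies $i\mathrel{\sE}j$.

Finally, let $i\mathrel{\sE}j$ and $f\ge g$. Some initial segment $u$ of $f$ has
$(i,j)\in\sC_{e,u}$. The equivalence relation generated by $\sC_{e,u}$ has
finitely many non-diagonal pairs, all in $\sE=\sC_e$. So $u$ qualifies for every
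long enough initial segment $s$ of $f$. For such $s$ we have $i\sim_{e,s}j$, and
hence $M^{e,i}_s\equiv M^{e,j}_s$. Both families unfold all along $f$, so
Lemma~\ref{bar} gives $F_e\num i=_{\cT}F_e\num j$. As $\cT\subseteq\cU$, the term
$F\equiv F_e$ is as required.
\end{proof}

\begin{thm}\label{class}
Let $\cU\supseteq\cT$ be a $\lambda$-theory.
\begin{enumerate}
\item If $\cU$ is $\Pi^1_1$ and $A\ne_{\cU}B$, then $\{M:M=_{\cU}A\}$ is
$\Pi^1_1$-complete.
\item If $\cU$ is $\Sigma^1_1$, then $A=_{\cU}B$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $H''$ such that
\[
 H''\num e\,\num s\,\num n\bb
 \begin{cases}
  A_s&\text{if }(0,n)\in\sP_{e,s},\\
  B_s&\text{if }(1,n)\in\sP_{e,s}\text{ and }(0,n)\notin\sP_{e,s},\\
  L(\lambda x.H''\num e\,(\num s*x)\,\num n)&\text{otherwise,}
 \end{cases}
\]
and put $F_e\equiv H''\num e\,\num{\es}$. Let $\sX,\sY\subseteq\mathbb N^2$ be
$\Pi^1_1$. Take $\sX',\sY'$ by Reduction, and take $e$ with
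$\sP_e=(\{0\}\times\sX'_e)\cup(\{1\}\times\sY'_e)$. Since $\sX'_e$ and $\sY'_e$
are disjoint, Lemmas \ref{AB} and \ref{bar} give
\begin{equation}\label{decide}
 F_e\num n=_{\cT}A\ \text{ for }n\in\sX'_e,\qquad
 F_e\num n=_{\cT}B\ \text{ for }n\in\sY'_e .
\end{equation}

For (1), let every section of $\sX$ be one fixed $\Pi^1_1$-complete set, and let
$\sY=\{(e,n):F_e\num n=_{\cU}A\}$. For the resulting $e$, the set $\sY'_e$ is
empty by \eqref{decide}, since $A\ne_{\cU}B$. Hence
$\sY_e\subseteq\sX'_e=\sX_e$. With \eqref{decide}, this shows that $n\in\sX_e$ iff
$F_e\num n=_{\cU}A$.

For (2), let $\sX=\{(e,n):F_e\num n\ne_{\cU}A\}$ and
$\sY=\{(e,n):F_e\num n\ne_{\cU}B\}$. For the resulting $e$, both $\sX'_e$ and
$\sY'_e$ are empty by \eqref{decide}. So $\sX_e$ and $\sY_e$ are empty, and
$A=_{\cU}F_e\num0=_{\cU}B$.
\end{proof}

\begin{cor}\label{main}
Equality in $\Ho$ and equality in $\lo$ are complete $\Pi^1_1$ equivalence
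relations. More precisely, for either theory $\cT$ there are closed terms $A,B$
with $A\ne_{\cT}B$ such that:
\begin{enumerate}
\item every $\Pi^1_1$ $\lambda$-theory that contains $\cT$ and does not prove
$A=B$ is a complete $\Pi^1_1$ equivalence relation, in which the class of $A$ is
a $\Pi^1_1$-complete set;
\item every $\Sigma^1_1$ $\lambda$-theory that contains $\cT$ proves $A=B$.
\end{enumerate}
For $\Ho$, the terms $A$, $B$ and all terms used in the reductions have the same
B\"ohm tree.
\end{cor}

\begin{proof}
By Propositions \ref{least}, \ref{limitH} and \ref{limitL}, the results of this
section apply to both theories. Since $\sP_{e,\es}=\emptyset$, each of the terms
in question is $\beta$-convertible with some $LF$. For $\Ho$ this is $G_1SF$,
whose B\"ohm tree does not depend on $F$.
\end{proof}

By (2), neither theory is an intersection of $\Sigma^1_1$ theories. In
particular, neither is the theory of a class of models whose individual
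equational theories are hyperarithmetical.

\section{Kernels and Ranges in $\lo$}

The \emph{kernel} in $\lo$ of a closed term $F$ is the relation $FM=_{\lo}FN$
between closed terms $M$ and $N$. Its \emph{range} is the set of classes of the
terms $FM$.

\begin{thm}\label{kernels}
A relation on closed terms is the kernel in $\lo$ of a closed term iff it is a
$\Pi^1_1$ equivalence relation containing $\lo$.
\end{thm}

\begin{proof}
The condition is clearly necessary. Let $\sE$ satisfy it, and let $(N_n)$ be a
recursive enumeration of the closed terms. By Theorem~\ref{universal} there is an
$F$ such that $F\num m=_{\lo}F\num n$ iff $N_m\mathrel{\sE}N_n$. Let $R$ be given
by Lemma~\ref{quotient} for the pairs $([\num0,N_n],[\num1,F\num n])$. We show
that $\lambda x.R[\num0,x]$ has kernel $\sE$.

If $N_m\mathrel{\sE}N_n$, then in $\lo$
\[
 R[\num0,N_m]=R[\num1,F\num m]=R[\num1,F\num n]=R[\num0,N_n].
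\]
Conversely, fix $m$. Consider the set of closed terms that are equal in $\lo$ to
$[\num0,N_k]$ or to $[\num1,F\num k]$, for some $k$ with $N_k\mathrel{\sE}N_m$.
Each member of the $n$-th pair belongs to this set iff $N_n\mathrel{\sE}N_m$. So
the set is a union of classes of the kernel of $R$. Hence
$R[\num0,N_m]=_{\lo}R[\num0,N_n]$ implies $N_n\mathrel{\sE}N_m$.
\end{proof}

\begin{cor}
For every $k\ge1$, some closed term has a range of exactly $k$ elements in $\lo$.
So the range property fails for $\lo$.
\end{cor}

\begin{proof}
By Proposition~\ref{rigid}, the class of a numeral in $\lo$ is its
$\beta\eta$-class, which is r.e. Partition the closed terms into $k-1$ such
classes and the remainder. This partition is arithmetical, so
Theorem~\ref{kernels} applies.
\end{proof}

\section{Intermediate Theories}

For $\Ho$, the equation $A=B$ holds in $\Bo$. So one may ask whether, in
Corollary~\ref{main}(1), it is enough to omit \emph{some} equation of $\Bo$. It
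is not, even for $\omega$-closed theories.

\begin{prop}
There is an $\omega$-closed $\Pi^0_2$ $\lambda$-theory strictly between $\Ho$ and
$\Bo$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the r.e.\ set of closed $M$ such that
$M\I^{\sim k}\be G_1\I\I$ for some $k$. Since $G_1\I\I\I\bb G_1\I\I$, we have
$M\in\mathcal O$ iff $M\I\in\mathcal O$. Write $P\approx Q$ if $P=_{\Hp}Q$ and,
for all closed $F$,
\[
 FP\in\mathcal O\iff FQ\in\mathcal O .
\]
This is a $\Pi^0_2$ congruence contained in $\Hp=\Bo$.

Suppose that $PN\approx QN$ for all $N$, or that $P,Q$ are both unsolvable. Then
$P=_{\Hp}Q$. If $FP\in\mathcal O$, Lemma~\ref{transfer} gives
$FQ\I^{\sim k}\approx G_1(F_1Q)(F_2Q)\I^{\sim l}$, with $F_1P\be F_2P\be\I$. By
Proposition~\ref{rigid}, also $F_1Q\be F_2Q\be\I$. So
$FQ\I^{\sim k}\approx G_1\I\I$, and hence $FQ\in\mathcal O$. By symmetry,
$P\approx Q$. Thus $\approx$ is an $\omega$-closed $\lambda$-theory containing
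$\Ho$.

It differs from $\Ho$ by Corollary~\ref{main}. It differs from $\Bo$ because
$G_1\I\I$ and $G_1\I\mathbf K$ have the same B\"ohm tree, while
$G_1\I\mathbf K\notin\mathcal O$ by Lemma~\ref{convert}.
\end{proof}

\begin{rem}
The limit operators for $\lo$ and $\Ho$ are different, and the one for $\lo$ is
unsolvable. So our results do not decide whether every $\lambda$-theory between
$\lo$ and $\Ho$ is $\Pi^1_1$-hard.
\end{rem}

\end{document}
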